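\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Isospectral sets of the discrete 1D Schr\"odinger operator with small periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Schr\"odinger operator on $\Z$ with a small real potential of period $P$. For $P=2k$, Korotyaev and Kutsenko found $2^k$ isospectral odd potentials along generic rays. We count the isospectral odd potentials in a whole ball, with constants independent of $P$. Their number is at most $2^k$. It equals the number of sign patterns satisfying explicit convolution inequalities for the Marchenko--Ostrovski heights, up to a cubic error in these inequalities. The cubic order is sharp, and every multiple of $4$ up to $2^k$ occurs. We also count the isospectral potentials along generic rays without any symmetry assumption. For $P\ge5$ the least generic number is $4P$.
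\end{abstract}

\section{Introduction and main results}

Let $P\ge2$ and let $\cQ$ be the space of real $P$ periodic sequences $q$ with $q_1+\dots+q_P=0$. For $q\in\cQ$ we study the operator $(L\psi)_j=\psi_{j-1}+\psi_{j+1}+q_j\psi_j$ in $\ell^2(\Z)$. Its Lyapunov function $\Delta(\lambda,q)$, the trace of the monodromy matrix, is a monic polynomial of degree $P$. The spectrum $\sigma(q)$ is the set where $-2\le\Delta\le2$, see [Te]. The zeros $\lambda_1>\dots>\lambda_{P-1}$ of $\partial_\lambda\Delta$ are real and simple. The heights $h_n=h_n(q)\ge0$ are given by
\[
 \Delta(\lambda_n,q)=2(-1)^n\cosh h_n,\qquad n=1,\dots,P-1,
\]
and the $n$th gap is open iff $h_n>0$. We put $h_0=0$ and $H_n=2\sinh(h_n/2)$. It is known ([Pe], [KKu2]) that for $p,q\in\cQ$
\begin{equation}\label{equiv}
 \sigma(p)=\sigma(q)\iff\Delta(\cdot,p)=\Delta(\cdot,q)\iff h(p)=h(q).
\end{equation}
The odd potentials form the space
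\[
 \cQ^{odd}=\{q\in\cQ:\ q_{1-j}=-q_j,\ j\in\Z\},\qquad \dim\cQ^{odd}=k=\lfloor P/2\rfloor .
\]
For them $\Delta(-\lambda,q)=(-1)^P\Delta(\lambda,q)$, so that $h_{P-n}=h_n$. We write
\[
 \Iso(q)=\{p\in\cQ^{odd}:\sigma(p)=\sigma(q)\},\qquad
 \Iso_\cQ(q)=\{p\in\cQ:\sigma(p)=\sigma(q)\}.
\]
The inverse problem asks how many potentials have given heights, which heights occur, how to recover the potentials, and how to estimate them.

For the Hill operator [MO] and for periodic Jacobi matrices [KKu2] the heights are free parameters and the isospectral sets are tori. For $L$ these sets are finite. Kappeler [Ka] proved that $\#\Iso_\cQ(q)\le P!$, with equality for large potentials with distinct values. Saburova [S] gave an explicit threshold for this equality. Complex isospectral potentials are studied in [Pa], [CFK], [F]. In particular, by [F] there are $2^kk!$ complex odd potentials isospectral to zero, counted with multiplicity. Restrictions on closed gaps are obtained in [ACF], and small coupling asymptotics of the spectrum in [vMou].

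For small real potentials the best count known to us is that of Korotyaev and Kutsenko [KKu1, Theorem 1.2]. Let $P=2k$ and let all sine coefficients of $q\in\cQ^{odd}$ be non-zero. They proved that there is $\tau(q)>0$ such that for $0<s<\tau(q)$ the height mapping is a local isomorphism at $sq$ and $\#\Iso(sq)=2^k$. This result gives no bound on $\tau(q)$, leaves out a neighbourhood of each coordinate hyperplane, and requires oddness. We treat these three points.

Let $\Z_P=\Z/P\Z$. For $q\in\cQ$ define its periodic primitive $w$ and the coordinates $u=u(q)$ by
\begin{equation}\label{u}
 q_j=w_j-w_{j-1},\qquad \sum_{j\in\Z_P}w_j=0,\qquad
 u_n=\sum_{j\in\Z_P}w_je^{-2\pi inj/P},\quad n\in\Z_P .
\end{equation}
The mapping $q\mapsto u$ identifies $\cQ^{odd}$ with
\[
 \cE=\{x:\Z_P\to\R:\ x_0=0,\ x_{-n}=x_n\}\cong\R^k,
\]
and $u_n$ is a non-zero multiple of the $n$th sine coefficient. Let $\cE_\C$ be the complexification of $\cE$. A \emph{weight} is an even function $\rho:\Z_P\to[1,\infty)$ with $\rho_{m+n}\le\rho_m\rho_n$. Put
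\[
 \|x\|_\rho^2=\sum_{n\in\Z_P}\rho_n^2|x_n|^2,\qquad
 (x*x')_n=\sum_{m\in\Z_P}x_mx'_{n-m},\qquad
 \omega_n=2P\Big|\sin\frac{\pi n}P\Big| .
\]
In the basic case $\rho=1$ we write $\|x\|$. A constant is \emph{absolute} if it depends on nothing, in particular not on $P$ or $\rho$. We begin with an a priori estimate and a normal form for the height mapping.

\begin{theorem}\label{T1}
i) Every $q\in\cQ^{odd}$ satisfies $\|u(q)\|\le\|H\|+\|H\|^2$.

\noindent ii) There are absolute constants $r,C_1>0$ and analytic mappings $\Phi,y$ from the ball $\cB=\{x\in\cE_\C:\|x\|<r\}$ to $\cE_\C$, real for real $x$, with the following properties. The mapping $\Phi$ is an analytic isomorphism onto its image, and $\Phi(\cB\cap\cE)$ contains all $u\in\cE$ with $\|u\|<r/2$. For $x\in\cB\cap\cE$ the potential with $u=\Phi(x)$ has
\begin{equation}\label{nf}
 H_n^2=x_n^2+y_n(x)^2,\qquad n=1,\dots,k .
\end{equation}
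For every weight $\rho$, every $x\in\cE_\C$ with $\|x\|_\rho<r$ and $n=1,\dots,k$ we have
\begin{equation}\label{nfest}
 \|\Phi(x)-x\|_\rho\le C_1\|x\|_\rho^2,\qquad
 \rho_n|\omega_ny_n(x)-(x*x)_n|\le C_1\|x\|_\rho^3 .
\end{equation}
\end{theorem}

Now let $h\in\cE$ be an arbitrary sequence with $h_n\ge0$, and let $N(h)$ be the number of odd potentials with heights $h$. Thus $\#\Iso(q)=N(h(q))$. Let $\cN$ be the set of the $2^k$ sign patterns, that is, of $\nu\in\cE$ with $\nu_1,\dots,\nu_k=\pm1$. We write $\nu h=(\nu_nh_n)$. The next theorem is our main result.

\begin{theorem}\label{T2}
There are absolute constants $c,C_0>0$ with the following property. Let $\rho$ be a weight, let $0<\eta=\|h\|_\rho\le c$, and put
\begin{equation}\label{Npm}
 \cN_\pm(h)=\Big\{\nu\in\cN:\ |(\nu h*\nu h)_n|\le\omega_nh_n\pm\frac{C_0\eta^3}{\rho_n},\ \ n=1,\dots,k\Big\}.
\end{equation}
i) We have
\[
 \#\cN_-(h)\le N(h)\le\#\cN_+(h)\le2^k .
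\]
ii) For $\nu\in\cN_-(h)$ the iteration $x_n\mapsto\nu_n(H_n^2-y_n(x)^2)^{1/2}$, started at $\nu H$, converges geometrically. The image of the limit under $\Phi$ gives an odd potential with heights $h$. Different $\nu$ give different potentials.

\noindent iii) If $n\rho_nh_n\ge\eta^2$ for $n=1,\dots,k$, then $N(h)=2^k$. Whenever $N(h)=2^k$, all gaps are open and the height mapping is a local real analytic isomorphism at each of the $2^k$ potentials.
\end{theorem}

The sets $\cN_\pm(h)$ coincide unless one of the equalities $|(\nu h*\nu h)_n|=\omega_nh_n$ holds up to $C_0\eta^3/\rho_n$. Outside these thin layers the theorem gives $N(h)$ exactly, and in particular decides whether the heights $h$ occur. Inside the layers it gives only the two bounds.

Let us compare this with [KKu1]. Theorem \ref{T1} implies
\begin{equation}\label{Hu}
 \big\|(H_n-|u_n|)_n\big\|\le C\|u\|^2\qquad\text{for }\|u\|<r/2 .
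\end{equation}
Hence iii) contains the result quoted above, with the explicit value
\[
 \tau(q)=c'\min_{1\le n\le k}|u_n|\,/\,\|u\|^2,\qquad c'>0\ \text{absolute}.
\]
Weights allow rapidly decreasing heights. For example, let $h_n=sn^{-\alpha}e^{-an}$ for $1\le n\le k$, where $\alpha\ge1$, $a\ge0$. Taking $\rho_n=(1+|n|)^{\alpha-1}e^{a|n|}$ for $|n|\le k$, we get $N(h)=2^k$ for $0<s<s_0(\alpha)$ and all periods at once. We do not know whether the bound $N(h)\le2^k$ persists in a ball whose radius grows with $P$.

One might expect that $\#\Iso(q)=2^k$ for all small odd $q$ with open gaps. This is false.

\begin{theorem}\label{T3}
i) Let $P\ge3$. Put $g=2$ if $P$ is odd and $g=4$ if $P$ is even. In every neighbourhood of $0$ in $\cQ^{odd}$, each of the numbers $g,2g,3g,\dots,2^k$ equals $\#\Iso(q)$ for some $q$ with all gaps open.

\noindent ii) The term $C_0\eta^3$ in the definition of $\cN_+(h)$ cannot be replaced by $o(\eta^3)$, even for $P=6$ and $\rho=1$.
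\end{theorem}

For odd $P$ no other value occurs for small $q\ne0$, since $\Iso(q)$ is invariant under $p\mapsto-p$. For even $P$ the shift by $k$ is a second symmetry. So any other value requires a potential in $\Iso(q)$ with $p_{j+k}=\pm p_j$.

Finally we drop the oddness. Let $d=P-1-k$. Define the model mapping $\cM:\cQ\to\R^{P-1}$ by
\[
 \cM(q)=(|u_1|^2,\dots,|u_k|^2,I_1,\dots,I_d),\qquad I_n=\Im\big(\overline{u_n}\,(u*u)_n\big).
\]
Call $q$ \emph{regular} if $\cM(q)$ is a regular value of $\cM$, and put $m(q)=\#\cM^{-1}(\cM(q))$.

\begin{theorem}\label{T4}
Let $P\ge5$.

\noindent i) The regular potentials form an open cone of full measure in $\cQ$. If $q$ is regular, then
\[
 \#\Iso_\cQ(sq)=m(q)\le2^k3^d\qquad\text{for all sufficiently small } s>0 .
\]
ii) For regular $q$ the number $m(q)$ is divisible by $4P$. So is $\#\Iso_\cQ(q)$ for almost every $q\in\cQ$, small or not.

\noindent iii) Each of the numbers $4P,8P,12P,\dots,2^dP$ is the value of $m$ on a non-empty open cone of regular potentials.
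\end{theorem}

Thus along generic rays a small potential has exponentially many isospectral potentials at most, while a large one has $P!$. Shifts and reflections account for only $2P$ of them. Hence for $P\ge5$ almost no real potential is determined by its spectrum up to these symmetries. The lower bound $4P$ is sharp by iii). We do not claim that the upper bound $2^k3^d$ is sharp.

Several tools come from the continuous theory. The Lyapunov--Schmidt reduction in weighted spaces is taken from Kappeler and Mityagin [KM] and Djakov and Mityagin [DM]. The coordinates $x$ are analogous to the adapted Fourier coefficients of P\"oschel [Po]. Lemma \ref{L1} uses a discrete form of the quasi-derivative of [SS], and the Riccati substitution is used for a priori estimates in [K]. For Jacobi matrices, coordinates with estimates uniform in the period were constructed by Bambusi and Maspero [BM].

\section{Analysis for small potentials}

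Here we derive Theorem \ref{T1}. In this section and in the Appendix all constants, including those in $O(\cdot)$, are absolute. We often use the elementary bounds
\begin{equation}\label{elem}
 \rho_n|(x*x')_n|\le\|x\|_\rho\|x'\|_\rho,\qquad
 \omega_n\ge4n\ \ (1\le n\le k),\qquad
 \sum_{n\in\Z_P\setminus\{0\}}\omega_n^{-2}<\frac14 .
\end{equation}
Formulas \eqref{u} also make sense for complex potentials.

\begin{lemma}\label{L1}
Let $\sin\kappa\ne0$. Then $\Delta(2\cos\kappa,q)=\Tr E_{P-1}\cdots E_1E_0$, where
\[
 E_j=\begin{pmatrix}e^{i\kappa}+iv_j&w_j-iv_j\\ w_j+iv_j&e^{-i\kappa}-iv_j\end{pmatrix},\qquad
 v_j=\frac{w_j^2}{2\sin\kappa},\qquad \det E_j=1 .
\]
For real $\kappa$ and $q$ we have $E_j\in SU(1,1)$.
\end{lemma}

\begin{proof}
Let $L\psi=2\cos\kappa\,\psi$ and put $\chi_j=(\psi_{j+1}-(\cos\kappa-w_j)\psi_j)/\sin\kappa$. Since $q_{j+1}=w_{j+1}-w_j$, we get
\[
 \psi_{j+1}=(\cos\kappa-w_j)\psi_j+\sin\kappa\,\chi_j,\qquad
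 \chi_{j+1}=-(\sin\kappa+2v_j)\psi_j+(\cos\kappa+w_j)\chi_j .
\]
Hence $\Psi_j=(\psi_j-i\chi_j,\,-\psi_j-i\chi_j)^T$ satisfies $\Psi_{j+1}=E_j\Psi_j$. The change of variables $(\psi_j,\psi_{j+1})\mapsto\Psi_j$ is invertible and periodic, so it preserves the trace of the monodromy matrix. Finally, $\det E_j=1+2v_j\sin\kappa-w_j^2=1$.
\end{proof}

For $1\le n\le k$, $|z|\le1$ and $u=u(q)\in\cE_\C$ define
\begin{equation}\label{fn}
 f_n(z,u)=(-1)^n\Delta(2\cos\kappa,q)-2,\qquad \kappa=\frac{\pi n+z}P .
\end{equation}
The proof of the next lemma is given in the Appendix.

\begin{lemma}\label{L2}
There is an absolute $\ve_0>0$ such that for each $n=1,\dots,k$
\[
 f_n=X^2+Y^2-Z^2,
\]
where $X,Y,Z$ are analytic for $|z|<1$, $\|u\|<\ve_0$ and real for real $z,u$. If $\ve=\|u\|_\rho<\ve_0$, then
\begin{gather}
 f_n=2\cos z-2+O(\ve),\qquad Z=2\sin(z/2)+O(\ve),\label{fZ}\\
 \rho_n|X-u_n|\le C(|z|+\ve)\alpha_n,\qquad
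 \rho_n|\omega_nY-(u*u)_n|\le C(|z|+\ve)\ve^2,\label{XY}
\end{gather}
where the numbers $\alpha_n\ge0$ do not depend on $z$ and $\sum_1^k\alpha_n^2\le C\ve^2$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
i) Let $\Lambda=\max\sigma(q)=-\min\sigma(q)$. The cosine polynomial $\Delta(\Lambda\cos t)$ has leading term $2(\Lambda/2)^P\cos Pt$. Therefore
\[
 2(\Lambda/2)^P=\frac1P\sum_{j=0}^{P}c_j(-1)^j\Delta\Big(\Lambda\cos\frac{\pi j}P\Big),
\]
where $c_0=c_P=\frac12$ and the other $c_j$ equal $1$. On $[-\Lambda,\Lambda]$ write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ is $\Delta$ truncated at the levels $\pm2$. The contribution of $\Delta_0$ is at most $2$. The function $\Delta_1$ vanishes off the gaps. On the $n$th gap it has constant sign, $\max|\Delta_1|=H_n^2$, and each set $\{|\Delta_1|>t\}$ is an interval. The sum of $(-1)^j$ over the nodes in an interval is $0$ or $\pm1$. Integrating in $t$, we see that this gap contributes at most $H_n^2/P$. Since $2(\Lambda/2)^P\ge2+P(\Lambda-2)$, we obtain
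\begin{equation}\label{edge}
 a:=P(\Lambda-2)\le\|H\|^2/P .
\end{equation}

By the Perron--Frobenius theorem, $L\psi=\Lambda\psi$ has a positive periodic solution. Put $e^{\xi_j}=\psi_{j+1}/\psi_j$. Then $\xi$ has mean zero and $q_j=\Lambda-e^{\xi_j}-e^{-\xi_{j-1}}$. Summing over a period, we get $\sum\xi_j^2\le\sum(2\cosh\xi_j-2)=a$. Moreover,
\[
 (w+\xi)_j-(w+\xi)_{j-1}=\Lambda-(e^{\xi_j}-\xi_j)-(e^{-\xi_{j-1}}+\xi_{j-1})\le\Lambda-2 .
\]
The sequence $w+\xi$ is periodic with mean zero, so $|w_j+\xi_j|\le a$. Thus $\|u\|=(P\sum w_j^2)^{1/2}\le(Pa)^{1/2}+Pa$, and \eqref{edge} gives i).

ii) Let $\ve=\|u\|_\rho$ be small, and let a prime denote $\partial/\partial z$. By \eqref{fZ}, the Cauchy estimates and the Rouch\'e theorem, $f_n'$ has exactly one zero $z_n(u)$ in $|z|<\frac12$. This zero is analytic in $u$, and $z_n=O(\ve)$. For real $u$ it is real and gives a zero of $\partial_\lambda\Delta$. By continuity along the segment $[0,u]$, that zero is $\lambda_n$. Hence $f_n(z_n,u)=H_n^2$ for real $u$.

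From now on we evaluate all functions at $z=z_n(u)$. By Lemma \ref{L2} and the Cauchy estimates, $Z'=1+O(\ve)$, and the numbers $\mu=X'/Z'$, $\gamma=Y'/Z'$ are $O(\ve)$. The equation $f_n'=0$ means that $Z=\mu X+\gamma Y$. Completing the square, we find $f_n=x_n^2+y_n^2$, where
\[
 x_n=\sqrt{1-\mu^2}\,X-\frac{\mu\gamma}{\sqrt{1-\mu^2}}\,Y,\qquad
 y_n=\Big(1-\frac{\gamma^2}{1-\mu^2}\Big)^{1/2}Y .
\]
These functions are analytic in $u$, real for real $u$, and independent of $\rho$. We extend them evenly in $n$, with $x_0=y_0=0$. From \eqref{XY} and \eqref{elem} we get
\begin{equation}\label{xu}
 \|x(u)-u\|_\rho\le C\ve^2,\qquad \rho_n|\omega_ny_n-(u*u)_n|\le C\ve^3 .
\end{equation}
By the Cauchy estimates there is an absolute $r>0$ such that $u\mapsto x(u)-u$ has Lipschitz constant at most $\frac12$ for $\|\cdot\|_\rho$ on the ball $\|u\|_\rho\le2r$. Hence each $x$ with $\|x\|_\rho<r$ has exactly one preimage $\Phi(x)$ in this ball. It is analytic in $x$, real for real $x$, and $\|\Phi(x)\|_\rho\le2\|x\|_\rho$. It does not depend on $\rho$, because $\|\cdot\|\le\|\cdot\|_\rho$. If $\|u\|<r/2$, then $\|x(u)\|<r$ and $u=\Phi(x(u))$. Regarding $y$ as a function of $x$, we obtain \eqref{nf}, and \eqref{xu}, \eqref{elem} give \eqref{nfest}.
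\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
In the preceding proof we may take $r\le\frac12$ so small that $C_1r\le1$. Then \eqref{nfest} and \eqref{elem} give
\begin{equation}\label{yb}
 \rho_n\omega_n|y_n(x)|\le2\|x\|_\rho^2,\qquad \|y(x)\|_\rho\le\|x\|_\rho^2\qquad\text{for }\|x\|_\rho<r .
\end{equation}
Below $c$ is a sufficiently small absolute constant. Note that $h_n\le H_n\le(1+\eta^2)h_n$. Define
\[
 \beta_n=\frac{8\eta^2}{\rho_n\omega_n},\qquad
 \Omega_\nu=\{x\in\cE_\C:\ |x_n-\nu_nH_n|\le4\beta_n,\ n=1,\dots,k\},\quad\nu\in\cN .
\]
On $\Omega_\nu$ we have $\|x-\nu h\|_\rho\le17\eta^2$ and $\|x\|_\rho\le2\eta$. So, with $C_2=8C_1+51$,
\begin{equation}\label{Om}
 |y_n(x)|\le\beta_n,\qquad \rho_n|\omega_ny_n(x)-(\nu h*\nu h)_n|\le C_2\eta^3,\qquad x\in\Omega_\nu .
\end{equation}
We take $C_0=C_2+1$.

We first locate the complex solutions of the system
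\begin{equation}\label{hom}
 x_n^2+t\,y_n(x)^2=H_n^2,\qquad n=1,\dots,k,
\end{equation}
in the ball $\|x\|_\rho<r$, where $0\le t\le1$. By \eqref{yb} a solution satisfies $\|x\|_\rho^2\le\|H\|_\rho^2+\frac14\|x\|_\rho^2$. Hence $\|x\|_\rho\le2\eta$ and $|x_n^2-H_n^2|\le\beta_n^2$. Thus all solutions lie in the product of the sets
\[
 D_n=\{|x_n-H_n|\le\beta_n\}\cup\{|x_n+H_n|\le\beta_n\},\qquad n=1,\dots,k,
\]
which is a compact subset of the ball. A compact analytic subset of a ball is finite. By the homotopy invariance of the degree, the number of solutions in each component of the product, counted with multiplicity, does not depend on $t$. For $t=0$ the solutions, listed with multiplicity, are $\nu H$, $\nu\in\cN$. Each component of $D_n$ has diameter at most $4\beta_n$. So the solutions for $t=1$ can be listed with multiplicity as
\[
 x^\nu\in\Omega_\nu,\qquad\nu\in\cN .
\]
The same argument for the weight $1$ shows that the total multiplicity in $\cB$ is also $2^k$. Hence there are no other solutions in $\cB$. By Theorem \ref{T1} i), every odd potential with heights $h$ has $\|u\|<r/2$. By Theorem \ref{T1} ii), $N(h)$ is therefore the number of distinct real points among the $x^\nu$.

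Suppose that $x^\nu$ is real. Then $|y_n(x^\nu)|\le H_n\le(1+\eta^2)h_n$, which gives
\[
 \omega_n|y_n(x^\nu)|\le\omega_nh_n+\eta^2\omega_n\beta_n\le\omega_nh_n+\eta^3/\rho_n .
\]
By \eqref{Om}, $\nu\in\cN_+(h)$. This proves the upper bound in i).

Now let $\nu\in\cN_-(h)$. On the convex set $\Omega_\nu\cap\cE$, estimate \eqref{Om} yields $H_n-|y_n|\ge\eta^3/(\rho_n\omega_n)$. So the mapping $J_n(x)=\nu_n(H_n^2-y_n(x)^2)^{1/2}$ is defined and smooth there. It sends this set into itself, since $|J_n-\nu_nH_n|\le|y_n|\le\beta_n$. Furthermore,
\[
 \frac{|y_n|}{(H_n^2-y_n^2)^{1/2}}\le\Big(\frac{|y_n|}{H_n-|y_n|}\Big)^{1/2}\le\Big(\frac8\eta\Big)^{1/2}.
\]
By \eqref{yb} and the Cauchy estimate, the operator norm of $dy$ for $\|\cdot\|_\rho$ is at most $8\eta$ on $\Omega_\nu$. Hence that of $dJ$ is at most $8(8\eta)^{1/2}\le\frac12$. The fixed point of the contraction $J$ is a real solution of \eqref{nf} with $\nu_nx_n>0$ for $n=1,\dots,k$. This proves ii) and the lower bound in i).

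If $n\rho_nh_n\ge\eta^2$ for all $n$, then $\rho_n\omega_nh_n\ge4\eta^2\ge\eta^2+C_0\eta^3$. By \eqref{elem}, $\cN_-(h)=\cN$, and so $N(h)=2^k$. Finally, if $N(h)=2^k$, then all $x^\nu$ are real and simple. Thus $q\mapsto(H_n(q)^2)_1^k$ is a local real analytic isomorphism at the corresponding potentials. Its components are non-negative everywhere, so none of them vanishes at these points. This gives iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
i) For $P=3,4$ the only value is $2^k$, and Theorem \ref{T2} iii) applies. Fix $P\ge5$. Let $\Gamma$ be the group of multiplications of $\cE$ by $\pm1$ and, for even $P$, also by $\pm(-1)^n$. It has order $g$. It is generated by a reflection of the potential and, for even $P$, the shift by $k$. So it preserves the spectrum. Define
\[
 Q(\xi)=2\sum_{m=2}^{k-1}\xi_m\xi_{m+1}+(P-2k)\xi_k^2 .
\]
This is $(\xi*\xi)_1$ with $\xi_1$ replaced by $0$. For sign vectors $\nu=(\nu_2,\dots,\nu_k)$ and $\nu'$, the polynomials $Q(\nu b)^2$ and $Q(\nu'b)^2$ in $b$ coincide iff $\nu'\in\Gamma\nu$. Each orbit $\Gamma\nu$ has $g$ elements. Fix $b_2,\dots,b_k>0$ such that the numbers $Q(\nu b)^2$ are non-zero and different for different orbits. Fix also $t_0>\max_\nu|Q(\nu b)|/\omega_1$.

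Take $H_1=s^2t$ with $0<t\le t_0$, and $H_n=sb_n$ for $2\le n\le k$. Substitute $x_1=s^2\xi_1$ and $x_n=s\xi_n$ into \eqref{nf}. We get
\[
 \xi_1^2+Q(\xi)^2/\omega_1^2+O(s)=t^2,\qquad \xi_n^2+O(s^2)=b_n^2,\quad n=2,\dots,k,
\]
with remainders analytic in $(s,\xi)$. Real solutions satisfy $|\xi_1|\le t_0$ and $|\xi_n|\le b_n$. For small $s$ the last $k-1$ equations define $2^{k-1}$ curves $\xi_n=\nu_nb_n+O(s^2)$, parametrized by $\xi_1\in[-2t_0,2t_0]$. On each curve the left side of the first equation is $\xi_1^2+Q(\nu b)^2/\omega_1^2+O(s)$ in the $C^2$ norm. It is strictly convex, exceeds $t_0^2$ at the ends, and has minimum $e_\nu=Q(\nu b)^2/\omega_1^2+O(s)$. Therefore
\[
 N(h)=2\,\#\{\nu:e_\nu<t^2\}+\#\{\nu:e_\nu=t^2\}.
\]
The numbers $e_\nu$ form $2^{k-1}/g$ separated clusters in $(0,t_0^2)$, with $g$ members each. If $t^2$ lies just above the $j$th cluster, then $N(h)=2gj$. If $t^2$ is the least member of the $j$th cluster, then $2g(j-1)<N(h)\le2g(j-1)+g$. All the potentials counted have $u_2,\dots,u_k\ne0$, so $\Gamma$ acts freely on them and $g$ divides $N(h)$. Hence $N(h)=(2j-1)g$ in the second case. All heights are positive and $u=O(s)$, which proves i).

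ii) Let $P=6$ and $(q_1,\dots,q_6)=(a,b,a,-a,-b,-a)$. Multiplying the transfer matrices, we find $\Delta(0,q)=-2-(a^2b+b-2a)^2$. Take $b=2a/(1+a^2)$ and let $a\downarrow0$. Then $h_3=0$. Since $u_2=0$, estimate \eqref{Hu} gives $h_2=O(a^2)$ and $h_1\asymp\|h\|\asymp a$. For every $\nu$ we have
\[
 (\nu h*\nu h)_2=h_1^2+h_2^2,\qquad |(\nu h*\nu h)_3|=4h_1h_2 .
\]
As $N(h)\ge1$, the set $\cN_+(h)$ is not empty, and the first identity gives $h_2\asymp a^2$. Then $|(\nu h*\nu h)_3|-\omega_3h_3\asymp\|h\|^3$ for every $\nu$. With an error $o(\|h\|^3)$ the set $\cN_+(h)$ would be empty, although $N(h)\ge1$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

In this section $P\ge5$ is fixed, constants may depend on $P$, and $q\in\cQ$ need not be odd. Thus $u_{-n}=\overline{u_n}$. Put
\[
 F_n(q)=(-1)^n\Delta\Big(2\cos\frac{\pi n}P,q\Big)-2,\qquad n=1,\dots,P-1 .
\]

\begin{lemma}\label{L3}
We have $F_n(q)=|u_n|^2+2I_n/\omega_n+O(\|u\|^4)$ as $q\to0$.
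\end{lemma}

\begin{proof}
Use Lemma \ref{L1} with $\kappa=\pi n/P$, and let $E^0=\diag(e^{i\kappa},e^{-i\kappa})$. The matrix $(E^0)^{-j-1}E_j(E^0)^j$ belongs to $SU(1,1)$. Its diagonal entries are $1+O(\|u\|^2)$, and its upper right entry is $e^{-i\kappa}e^{-2\pi inj/P}(w_j-iv_j)$. The product of these matrices is $(-1)^nE_{P-1}\cdots E_0$. So the first row $(A,B)$ of the product satisfies
\[
 A=1+O(\|u\|^2),\qquad e^{i\kappa}B=u_n-i(u*u)_n/\omega_n+O(\|u\|^3),\qquad |A|^2-|B|^2=1 .
\]
Hence $F_n=2\Re A-2=2(1+|B|^2-(\Im A)^2)^{1/2}-2=|B|^2+O(\|u\|^4)$, which gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
The mapping $\cM$ is proper and has homogeneous components. So the regular potentials form an open cone, on which $m$ is finite, locally constant and constant along rays. We prove iii) first.

iii) Fix positive values of $|u_1|,\dots,|u_k|$ and write $u_n=|u_n|e^{i\theta_n}$. The phases range over the group $\Theta$ of odd mappings $\theta:\Z_P\to\T=\R/2\pi\Z$ with $\theta_0=0$. It has dimension $d$. Define
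\[
 K=\sum_{n_1+n_2+n_3=0}u_{n_1}u_{n_2}u_{n_3}\quad(n_i\in\Z_P),\qquad \phi_m=\theta_{m+1}-\theta_m-\theta_1 .
\]
Then $\partial K/\partial\theta_n=6I_n$ for $n=1,\dots,d$. We have $\phi_0=0$ and $\phi_{P-1-m}=\phi_m$. So the kernel of the homomorphism $\theta\mapsto\phi=(\phi_1,\dots,\phi_d)$ consists of the $P$ mappings $\theta_n=2\pi nj/P$, which correspond to the shifts of $q$. Therefore $\Theta\to\T^d$ is a $P$-fold covering, and $K$ is a function of $\phi$. Write $\partial_m=\partial/\partial\phi_m$. It suffices to find, for each $j=1,\dots,2^{d-2}$, moduli $|u_n|$ and a regular value of $(\partial_mK)_1^d$ with exactly $4j$ preimages in $\T^d$.

Take $|u_1|=1$ and $|u_n|=tb_n$ for $n\ne0,\pm1$, where $b_n=b_{-n}>0$ and $t>0$ is small. Sorting the terms of $K$ by the number of indices equal to $\pm1$, we get
\[
 K=6tb_2\cos\phi_1+t^2\sum_{m=2}^dA_m(b)\cos\phi_m+t^3K_3(b,\phi),\qquad A_m(b)>0 .
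\]
For fixed $b$ and small $t$, the equations $\partial_2K=\dots=\partial_dK=0$ define $2^{d-1}$ circles $e^{i\phi_m}=\nu_m+O(t)$, where $\nu_2,\dots,\nu_d=\pm1$. The circles are parametrized by $\phi_1\in\T$, and the matrix $(\partial_l\partial_mK)_{l,m\ge2}$ is invertible on them. On each circle the function
\[
 \gamma=-\frac{\partial_1K}{6tb_2}=\sin\phi_1-\frac{t^2}{6b_2}\,\partial_1K_3
\]
has exactly two critical points. Its minimum is negative, and its maximum is
\[
 \gamma_\nu=1-\frac{t^2g_\nu(b)}{6b_2}+O(t^3),\qquad
 g_\nu(b)=\partial_1K_3\big|_{\phi_1=\pi/2,\ e^{i\phi_m}=\nu_m}.
\]
The substitution $u\mapsto-\overline u$ sends $\phi_m$ to $\pi-\phi_m$ for $1\le m\le d$, and $K$ to $-K$. Hence $\gamma_{-\nu}=\gamma_\nu$.

Let $2\le m\le d-1$. Up to order and a common sign, $(2,m,-m-2)$ is the only triple that contributes the monomial $b_2b_mb_{m+2}$ to $K_3$. Indeed, changing the sign of one index $n_i$ preserves the sum only if $n_i=-n_i$. Since $\theta_{m+2}-\theta_m-\theta_2=\phi_m+\phi_{m+1}-\phi_1$, the coefficient of this monomial in $g_\nu$ is a negative multiple of $\nu_m\nu_{m+1}$. So the polynomial $g_\nu$ determines $\nu$ up to sign. For generic $b$ and small $t$, the $2^{d-2}$ pairs $\pm\nu$ therefore have different values $\gamma_\nu$. Choose $\gamma_0>0$ different from all $\gamma_\nu$ and smaller than exactly $2j$ of them. The equation $\gamma=\gamma_0$ has exactly $4j$ solutions on the circles, and the Hessian of $K$ is invertible at each of them. This proves iii).

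i) Define $\cM_s:\cQ\to\R^{P-1}$ by its components
\[
 \frac{(F_n+F_{P-n})(sq)}{2s^2},\quad n=1,\dots,k;\qquad
 \frac{\omega_n(F_n-F_{P-n})(sq)}{4s^3},\quad n=1,\dots,d .
\]
By Lemma \ref{L3} and the identity $I_{P-n}=-I_n$, this is a polynomial in $(s,q)$ with $\cM_0=\cM$. We have
\begin{equation}\label{coef}
 \Delta(\lambda,q)=\lambda^P-\Big(P+\frac12\sum_{j=1}^Pq_j^2\Big)\lambda^{P-2}+\dots,
\end{equation}
so the numbers $F_n$ determine $\Delta$. By \eqref{equiv}, for $s>0$ the relation $sp\in\Iso_\cQ(sq)$ is equivalent to $\cM_s(p)=\cM_s(q)$. By \eqref{coef}, all such $p$ lie on a sphere independent of $s$. If $q$ is regular, then compactness and the implicit function theorem show that there are exactly $m(q)$ such $p$ for small $s$. The $m(q)$ solutions for $s=0$ are non-degenerate solutions of $k$ quadratic and $d$ cubic equations. The B\'ezout theorem gives $m(q)\le2^k3^d$.

By iii), the Jacobian of $\cM_0$ is a non-zero polynomial. Then so is the Jacobian of $\cM_s$ for small $s$ and, by scaling, that of $\cM_1$. For either of $\cM_0$, $\cM_1$, preimages of null sets are therefore null. By the Sard theorem, almost every $q$ is sent to a regular value. This completes i).

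ii) Let $M$ be $\cM_0$ or $\cM_1$. It remains to show that $4P$ divides the number of preimages of any regular value of $M$. The mapping $M$ is proper and is not onto; for $\cM_1$ both facts follow from \eqref{coef}. It is invariant under the group $D$ of the $2P$ shifts and reflections. A non-trivial element of $D$ has at most $k+1$ orbits in $\Z_P$. So its fixed subspace in $\cQ$ has codimension at least $d\ge2$.

Let $\Sigma$ be the image under $M$ of the union of these subspaces. It is a closed semialgebraic set of codimension at least $2$, so $\Omega=\R^{P-1}\setminus\Sigma$ is connected and dense. The group $D$ acts freely on $M^{-1}(\Omega)$. Thus $M$ induces a proper smooth mapping $M^{-1}(\Omega)/D\to\Omega$ between manifolds of equal dimension. This mapping is not onto, so its degree modulo $2$ is zero. Hence the preimage of a regular value in $\Omega$ consists of an even number of orbits of size $2P$. The number of preimages is locally constant on the open set of all regular values, and the claim follows.
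\end{proof}

\section{Appendix}

This section contains the proof of Lemma \ref{L2}. Fix $1\le n\le k$, let $|z|\le1$, and let $\kappa$ be as in \eqref{fn}. Let $u\in\cE_\C$ with $\ve=\|u\|_\rho$ small. Since $|2P\sin\kappa-\omega_n|\le2|z|\cosh\frac12$ and $\omega_n\ge4$, we have
\begin{equation}\label{sin}
 \omega_n/3\le|2P\sin\kappa|\le2\omega_n,\qquad \frac{\omega_n}{2P\sin\kappa}=1+O(|z|).
\end{equation}

Consider the $2P$-dimensional space of sequences $\Psi_j\in\C^2$ with $\Psi_{j+P}=(-1)^n\Psi_j$. On it define $(S\Psi)_j=\Psi_{j+1}$ and $(E\Psi)_j=E_j\Psi_j$. The matrix $S-E$ is block cyclic, so Lemma \ref{L1} gives
\begin{equation}\label{det}
 \det(S-E)=\pm\det\big((-1)^n-E_{P-1}\cdots E_0\big)=\mp f_n .
\end{equation}
We identify $\Psi$ with its Fourier coefficients $F_m=(F^+_m,F^-_m)^T$, given by
\[
 \Psi_j=\sum_{m\in\Z_P}F_me^{ip_mj},\qquad p_m=\frac{\pi(2m-n)}P .
\]
Then $S$ is multiplication by $e^{ip_m}$. Also $E=E^0+V/P$, where $E^0=\diag(e^{i\kappa},e^{-i\kappa})$, $V=V_1+V_2$ and
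\[
 V_1F=\begin{pmatrix}0&1\\1&0\end{pmatrix}u*F,\qquad
 V_2F=i\begin{pmatrix}1&-1\\1&-1\end{pmatrix}g*F,\qquad g=\frac{u*u}{2P\sin\kappa}.
\]
Let $\varphi_+$ and $\varphi_-$ be the basis vectors of the coordinates $F_n^+$ and $F_0^-$, and let $\Pi$ be the coordinate projection onto their span. Let $G$ be the diagonal operator with entries
\[
 G^+_n=G^-_0=0,\qquad G_m^\pm=\frac1{P(e^{ip_m}-e^{\pm i\kappa})}\quad\text{otherwise}.
\]
Since $P|e^{\pm iz/P}-1|<2$, the non-zero entries satisfy
\begin{equation}\label{G}
 |G_m^+|\le2/\omega_{m-n},\qquad |G_m^-|\le2/\omega_m .
\end{equation}
For a function $f$ of $(z,u)$ put $f^*(z,u)=\overline{f(\bar z,\bar u)}$. Finally, let
\[
 \alpha_n=\rho_n|u_n|+\Big(\sum_{m\ne0}\frac{\rho_{n-m}^2|u_{n-m}|^2}{\omega_m^2}\Big)^{1/2}+\frac{\ve}{\omega_n}.
\]
By \eqref{elem}, $\sum_1^k\alpha_n^2\le C\ve^2$.

\begin{lemma}\label{L4}
If $\ve$ is less than an absolute constant, then $1-GV$ is invertible. In the basis $\varphi_+,\varphi_-$ we have
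\[
 T:=\Pi V(1-GV)^{-1}\Pi=\begin{pmatrix}a&b\\ b^*&a^*\end{pmatrix},\qquad b=u_n-ig_n+b_1+b_2,
\]
where
\[
 a,b=O(\ve),\qquad b_1^*=b_1,\qquad \rho_n|b_1|\le C\ve^2\alpha_n,\qquad \rho_n\omega_n|b_2|\le C\ve^3 .
\]
\end{lemma}

\begin{proof}
Let $|F|_p$ be the $\ell^p$ norm of $\rho F$. The Young inequality holds for these norms, because $\rho$ is submultiplicative. We have $|u|_2=\ve$ and $|g|_\infty\le3\ve^2/\omega_n$. By \eqref{G}, the entries of $G$ have bounded $\ell^{4/3}$ norm. So $|GF|_1\le C|F|_4$ and $|GF|_{4/3}\le C|F|_\infty$. Consequently
\begin{equation}\label{w1}
 |V_1GF|_2\le C\ve|F|_4,\qquad |V_1GF|_4\le C\ve|F|_\infty,\qquad
 |V_2GF|_\infty\le\frac{C\ve^2}{\omega_n}|F|_4 .
\end{equation}
Two consecutive factors $V_2$ require a cancellation. For $m\ne0,n$ we have $G_m^+-G_m^-=2iP\sin\kappa\,G_m^+G_m^-$. Hence $\sum_m|G_m^+-G_m^-|\le C\omega_n$, which gives
\begin{equation}\label{w2}
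 |V_2GF|_\infty\le C\ve^2|F|_\infty\qquad\text{if }F^+=F^- .
\end{equation}
Every vector in the range of $V_2$ has $F^+=F^-$.

Expand $V(GV)^{l-1}$ into words $V_{i_l}G\cdots GV_{i_1}$, and call $s=i_1+\dots+i_l$ the degree of the word. There are at most $2^s$ words of degree $s$. Apply a word to a vector one letter at a time. Use the norm $|\cdot|_4$ after a letter $V_1$, and $|\cdot|_\infty$ after a letter $V_2$. By \eqref{w1} and \eqref{w2}, each letter $V_i$ after the first costs a factor $C\ve^i$. Hence the Neumann series for $(1-GV)^{-1}$ converges for small $\ve$.

Now start from $\varphi_-$. We have $V_1\varphi_-=(u,0)^T$ and $V_2\varphi_-=-i(g,g)^T$. So a word of degree $s$ produces a vector $F$ with
\begin{equation}\label{words}
 |F|_2\le(C\ve)^s\ \text{ if }V_2\text{ does not occur},\qquad
 |F|_\infty\le(C\ve)^s/\omega_n\ \text{ if it does}.
\end{equation}
The factor $1/\omega_n$ comes from the first occurrence of $V_2$. In particular, $T\varphi_-=O(\ve)$.

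Since $u$ is even, conjugating $u$ amounts to conjugating $w$. The antilinear mapping $(\Psi^+,\Psi^-)\mapsto(\overline{\Psi^-},\overline{\Psi^+})$ therefore transforms $E(z,u)$ into $E(\bar z,\bar u)$. It commutes with $S$ and interchanges $\varphi_+$ and $\varphi_-$. This gives the stated form of $T$.

The words $V_1$ and $V_2$ contribute $u_n-ig_n$ to $b$. Let $b_2$ be the contribution of the other words containing $V_2$. They have degree at least $3$, so \eqref{words} gives the bound for $b_2$. The remaining part $b_1$ is the sum over odd $l\ge3$ of
\[
 \sum_{m_1,\dots,m_{l-1}}u_{m_l-m_{l-1}}G^-_{m_{l-1}}\cdots G^-_{m_2}u_{m_2-m_1}G^+_{m_1}u_{m_1-m_0},\qquad m_0=0,\ m_l=n .
\]
This expression equals $\sum_{m\ne0}u_{n-m}G_m^-F^-_m$ with $|F|_2\le(C\ve)^{l-1}$. The Cauchy--Schwarz inequality and \eqref{G} give the bound for $b_1$. Finally, $(G_m^\pm)^*=G^\mp_{n-m}$. So the change of indices $m_i\mapsto n-m_{l-i}$ shows that $b_1^*=b_1$.
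\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{L2}]
We have $\sum|w_j|^2=\|u\|^2/P$. With \eqref{sin} this gives $\sum(|w_j|+|v_j|)\le C\ve$. The matrix $E^0$ has norm at most $e^{1/P}$. Hence $E_{P-1}\cdots E_0=(E^0)^P+O(\ve)$, which is the first estimate in \eqref{fZ}.

On the range of $\Pi$ define
\[
 \widetilde E=S^{-1}\Big(E^0+\frac TP\Big)=\begin{pmatrix}A&B\\B^*&A^*\end{pmatrix},\qquad
 A=e^{iz/P}+\frac{e^{-i\pi n/P}a}P,\quad B=\frac{e^{-i\pi n/P}b}P .
\]
By Lemma \ref{L4}, the block of $S-E$ on the kernel of $\Pi$ is invertible, and its Schur complement is $S(1-\widetilde E)$. So by \eqref{det}, $f_n$ equals $\det(1-\widetilde E)$ times an analytic function.

We claim that $AA^*-BB^*=1$. By analyticity it suffices to take $z$ and $u$ real. Then $S$ and $E$ preserve the form $[F]=\sum_m(|F_m^+|^2-|F_m^-|^2)$, and $[F]=[\Pi F]+[(1-\Pi)F]$. The vector $F=(1-GV)^{-1}\varphi_+$ satisfies
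\[
 \Pi F=\varphi_+,\qquad(1-\Pi)EF=(1-\Pi)SF,\qquad \Pi EF=S\widetilde E\varphi_+ .
\]
Hence $|A|^2-|B|^2=[\Pi EF]=[\Pi SF]=1$, as claimed.

Put
\[
 R=\frac{A+A^*}2=\cos\frac zP+O(\ve),\qquad W=P\,\frac{A-A^*}{2i}=P\sin\frac zP+O(\ve).
\]
Then $\det(1-\widetilde E)=2(1-R)$ and $P^2(R^2-1)=bb^*-W^2$. Since $1+R\ne0$, we obtain
\[
 f_n=U\,(bb^*-W^2),
\]
where $U$ is analytic for $|z|\le1$ and small $\|u\|$, and real for real $z,u$. The function $U_0=2\sin(z/2)/(P\sin(z/P))$ is bounded and bounded away from zero in the unit disc, uniformly in $P$, and $U_0=1+O(|z|)$. The estimates for $f_n$, $b$ and $W$ give $U=U_0^2+O(\ve)$ on $|z|=1$. By the maximum principle the same holds in the disc. Thus there is an analytic root $\sqrt U=U_0+O(\ve)$. Define
\[
 X=\sqrt U\,\frac{b+b^*}2,\qquad Y=\sqrt U\,\frac{b^*-b}{2i},\qquad Z=\sqrt U\,W .
\]
Then $f_n=X^2+Y^2-Z^2$, and $Z$ satisfies \eqref{fZ}. The functions $u_n$, $g_n$ and $b_1$ are fixed by $f\mapsto f^*$, so
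\[
 X=\sqrt U\Big(u_n+b_1+\frac{b_2+b_2^*}2\Big),\qquad Y=\sqrt U\Big(g_n+\frac{b_2^*-b_2}{2i}\Big).
\]
Now \eqref{XY} follows from Lemma \ref{L4}, \eqref{sin} and the estimate $\sqrt U=1+O(|z|+\ve)$.
\end{proof}

\bigskip
\noindent{\bf References}
\medskip

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[ACF] Arroyo, A.; Castro, F.; Fillman, J. On the number of closed gaps of discrete periodic one-dimensional operators. arXiv:2308.12373.

[BM] Bambusi, D.; Maspero, A. Birkhoff coordinates for the Toda lattice in the limit of infinitely many particles with an application to FPU. arXiv:1407.4315.

[CFK] Cobb, J.; Faust, M.; Kretschmer, A. Inverse eigenvalue problems, Floquet isospectrality and the Hilbert--Chow morphism. arXiv:2601.09604.

[DM] Djakov, P.; Mityagin, B. Spectral gaps of Schr\"odinger operators with periodic singular potentials. arXiv:0903.5210.

[F] Faust, M.; Friedman, L.; O'Malley, G.; Ramos, R.; Sharma, A. Algebraic properties of the ideal of spectral invariants for the discrete Laplacian. arXiv:2602.08304.

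[Ka] Kappeler, T. On isospectral periodic potentials on a discrete lattice. I. Duke Math. J. 57 (1988), 135--150.

[KM] Kappeler, T.; Mityagin, B. Estimates for periodic and Dirichlet eigenvalues of the Schr\"odinger operator. SIAM J. Math. Anal. 33 (2001), 113--152.

[K] Korotyaev, E. Characterization of the spectrum of Schr\"odinger operators with periodic distributions. Int. Math. Res. Not. 2003, no. 37, 2019--2031.

[KKu1] Korotyaev, E.; Kutsenko, A. Inverse problem for the discrete 1D Schr\"odinger operator with small periodic potentials. Comm. Math. Phys. 261 (2006), 673--692; arXiv:math/0507297.

[KKu2] Korotyaev, E.; Kutsenko, A. Marchenko--Ostrovski mappings for periodic Jacobi matrices. arXiv:0710.2833.

[MO] Marchenko, V.; Ostrovski, I. A characterization of the spectrum of the Hill operator. Math. USSR Sbornik 26 (1975), 493--554.

[Pa] Papanicolaou, V. Periodic Jacobi operators with complex coefficients. J. Spectr. Theory 11 (2021), 781--819.

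[Pe] Perkolab, L. An inverse problem for a periodic Jacobi matrix (Russian). Teor. Funktsii Funktsional. Anal. i Prilozhen. 42 (1984), 107--121.

[Po] P\"oschel, J. Hill's potentials in weighted Sobolev spaces and their spectral gaps. arXiv:0908.0491.

[S] Saburova, N. On isospectral potentials on periodic discrete graphs. arXiv:2611.06820.

[SS] Savchuk, A.; Shkalikov, A. Sturm--Liouville operators with singular potentials. Math. Notes 66 (1999), 741--753.

[Te] Teschl, G. Jacobi operators and completely integrable nonlinear lattices. Math. Surveys and Monographs 72, AMS, Providence, RI, 2000.

[vMou] van Mouche, P. Spectral asymptotics of periodic discrete Schr\"odinger operators. I. Asymptotic Anal. 11 (1995), 263--287.

}
\end{document}
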